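\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\est}[1]{\widehat{#1}}
\newcommand{\umin}{u_{\min}}
\newcommand{\umax}{u_{\max}}
\newcommand{\urel}{u_{\mathrm{rel}}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of multi-kernel unmixing\\ by the Modified Matrix Pencil method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $L$ spike trains are blurred by Gaussians of known widths $\mu_1<\cdots<\mu_L$ and then added. Chr\'etien and Tyagi proved that the spikes can be recovered from Fourier samples of the sum, one train at a time, using Moitra's Modified Matrix Pencil method. We give a short, self-contained proof of their noiseless and noisy theorems, for the same algorithm and with their constants. The main step is to compress the exact pencil and the perturbed pencil to the \emph{same} computed subspace, and then count the zeros of a determinant. This replaces Wedin's theorem, the perturbation theory of matrix pairs and the chordal metric. Extremal functions are not needed either, and one induction covers every stage, with or without noise. The argument also tolerates more noise, by a factor of order $\sqrt K\,\umax/\umin$, where each train has $K$ spikes with moduli between $\umin$ and $\umax$.
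\end{abstract}

\noindent{\bf Key words:} Matrix Pencil, super-resolution, kernel unmixing, deflation, argument principle.

\medskip
\noindent{\bf Mathematics Subject Classifications:} 15A22, 15B05, 65F15, 94A20.

\section{Introduction}

\subsection{Background on super-resolution}
In super-resolution one seeks the locations and amplitudes of a spike train $\sum_j u_j\delta(t-t_j)$ from a short block of its Fourier coefficients. This can be done by convex programming \cite{CFG}, or by linear algebra, as in the Matrix Pencil method of Hua and Sarkar \cite{HS}. Moitra \cite{Moitra} introduced a variant of the latter, the Modified Matrix Pencil (MMP) method, and proved that it is stable when the spikes are separated.

Chr\'etien and Tyagi \cite{CT} used the MMP method to separate several spike trains blurred by kernels of different widths. They named their algorithm KrUMMP (Kernel Unmixing via Modified Matrix Pencil). Their main results are \cite[Theorem 5]{CT} for exact samples and \cite[Theorem 6]{CT} for noisy ones.\footnote{Results of \cite{CT} are numbered as in the arXiv version.} Both rest on a corrected and explicit form of Moitra's analysis, which takes up two appendices. This paper proves both theorems without using any result of \cite{CT} or \cite{Moitra}.

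\subsection{Problem formulation}
Write $e(t)=\exp(2\pi\iota t)$, where $\iota=\sqrt{-1}$, and let $d_w(t,t')$ be the distance from $t-t'$ to the nearest integer. For $1\le l\le L$, group $l$ has locations $t_{l,1},\dots,t_{l,K}\in[0,1)$ and nonzero amplitudes $u_{l,1},\dots,u_{l,K}\in\mathbb C$. Its locations are \emph{$\Delta_l$-separated} for some $\Delta_l\in(0,1/2]$, meaning that $d_w(t_{l,i},t_{l,j})\ge\Delta_l$ for $i\ne j$. Nothing is assumed about distances between groups. We put
\[
\umin=\min_{l,j}\abs{u_{l,j}},\qquad \umax=\max_{l,j}\abs{u_{l,j}},\qquad \urel=\umax/\umin .
\]
Group $l$ is convolved with $\exp(-t^2/2\mu_l^2)$, where $0<\mu_1<\cdots<\mu_L$. The sum of the blurred groups has Fourier transform
\begin{equation}\label{eq:model}
f=\sum_{l=1}^L f_l,\qquad
f_l(s)=\bar g_l(s)\sum_{j=1}^K u_{l,j}\,e(st_{l,j}),\qquad
\bar g_l(s)=\sqrt{2\pi}\,\mu_l\exp(-2\pi^2\mu_l^2s^2).
\end{equation}
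At stage $l$, KrUMMP observes $f+w_l$ at $2m_l$ consecutive integers around an offset $s_l$, where $w_l$ is noise. It subtracts its estimates of $f_1,\dots,f_{l-1}$, divides by $\bar g_l$, and runs the MMP method. The offset is chosen so that $f_{l+1},\dots,f_L$ are negligible there.

\subsection{Main idea: one subspace for both pencils}
The difficulty lies in the stability of the MMP method. That method compresses a perturbed pencil $\widetilde H_1-z\widetilde H_0$ using a matrix $\est U$ of computed singular vectors. The proofs in \cite{Moitra,CT} compare the result with the exact pencil compressed by an exact basis $U$, so they must align $U$ with $\est U$ and carry the difference through the calculation.

This comparison can be avoided. The exact pencil factors as $H_1-zH_0=V\Lambda(z)V^H$, where $V$ is Vandermonde and $\Lambda(z)$ is diagonal. Hence
\[
\est U^H(H_1-zH_0)\est U=W\Lambda(z)W^H,\qquad W=\est U^HV.
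\]
As long as $W$ is invertible, the error in $\est U$ does not move the eigenvalues of this pencil at all. We need only a rough lower bound on the singular values of $W$, and Pythagoras' theorem gives one. Related ideas in earlier work are discussed in Section \ref{sec:related}.

\subsection{Main results}
The full statement is Theorem \ref{thm:main}, which contains \cite[Theorems 5 and 6]{CT}. Here is a version with the constants suppressed.

\begin{theorem}[Simplified version]\label{thm:simple}
There are constants $\beta>0$ and $\gamma_1,\dots,\gamma_L\ge0$, with $\gamma_L=0$, such that the following holds. Let $0<\varepsilon_l<\Delta_l/4$ and $\abs{w_l}\le\beta\varepsilon_l^{1+\gamma_l}$ for all $l$, and let $\varepsilon_{l-1}\le\beta\varepsilon_l^{2(1+\gamma_l)}$ for $l\ge2$. For suitable $m_l<4/\Delta_l+1$ and $s_l=O(\log^{1/2}(1/\varepsilon_l))$, the output of KrUMMP can be labelled within each group so that
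\[
d_w(\est t_{l,j},t_{l,j})\le\varepsilon_l,\qquad
\abs{\est u_{l,j}-u_{l,j}}=O\bigl(\varepsilon_l\log^{1/2}(1/\varepsilon_l)\bigr).
\]
For $l=L$ the logarithm can be omitted. All constants depend only on $K$, $L$, $\umin$, $\umax$, the widths and the separations.
\end{theorem}

\section{Notation and Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\norm\cdot$ for the Euclidean and spectral norms, $A^H$ for the adjoint and $A^\dagger$ for the pseudoinverse. We set $\smin(A)=\min_{\norm x=1}\norm{Ax}$, so that $\smin(AA')\ge\smin(A)\smin(A')$. Since $\abs{e(t)-e(t')}=2\sin(\pi d_w(t,t'))$, we have
\begin{equation}\label{eq:chord}
\abs{e(t)-e(t')}\ge4d_w(t,t'),\qquad
\abs{e(st)-e(st')}\le2\pi\abs s\,d_w(t,t')\quad(s\in\mathbb Z).
\end{equation}
Two textbook facts will be used.
\begin{itemize}
\item \emph{Eckart--Young--Mirsky theorem} \cite{Mirsky}. If the columns of $U$ are $K$ leading left singular vectors of $A$, then $\norm{(I-UU^H)A}\le\norm{A-A'}$ for every $A'$ of rank at most $K$.
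\item \emph{Argument principle.} A polynomial $p$ with no zero on a circle has $\frac1{2\pi\iota}\oint p'/p$ zeros inside it, counted with multiplicity.
\end{itemize}

\subsection{Matrix Pencil (MP) method}
This section concerns one spike train. Its locations $t_1,\dots,t_K$ are $\Delta$-separated, with $0<\Delta\le1/2$, and $\umin>0$ is any lower bound for the moduli of its amplitudes $u_1,\dots,u_K$. For integers $s_0\ge0$ and $m\ge K$, we are given samples $h(s)$ satisfying
\begin{equation}\label{eq:samples}
\Bigl|h(s)-\sum_{j=1}^Ku_j\,e(st_j)\Bigr|\le\eta,\qquad s=s_0-m,\dots,s_0+m-1,
\end{equation}
where $\eta>0$. For $k=0,1$, form the Toeplitz matrix $\widetilde H_k=\bigl(h(s_0-k-a+b)\bigr)_{0\le a,b<m}$. Put
\[
\alpha_j=e(-t_j),\qquad u_j'=u_j\,e(s_0t_j),\qquad V=(\alpha_j^a)_{0\le a<m,\ 1\le j\le K}.
\]
The Vandermonde matrix $V$ has rank $K$. Comparing entries gives
\begin{equation}\label{eq:factor}
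\widetilde H_k=H_k+N_k,\qquad H_k=V\diag(u'_j\alpha_j^k)\,V^H,\qquad\norm{N_k}\le m\eta,
\end{equation}
where the last bound holds because each entry of $N_k$ has modulus at most $\eta$. Thus $H_1-zH_0$ loses rank exactly at $z=\alpha_1,\dots,\alpha_K$. This is how the MP method finds the locations from exact data.

\subsection{The Modified Matrix Pencil (MMP) method}
For perturbed data, Moitra first reduces the pencil to size $K\times K$, as in Algorithm \ref{alg:mmp}.\footnote{In \cite[Algorithm 1]{CT}, the vector $v$ is printed with the samples at $s_0,s_0+1,\dots,s_0+m-1$. The analysis there uses that $v$ equals $Vu'$ plus noise, which holds for the vector written here. One may instead keep the printed samples and conjugate $\est V$; our proof is the same for that choice.}

\begin{algorithm}[ht]
\caption{The MMP method \cite{Moitra,CT}}\label{alg:mmp}
\begin{algorithmic}[1]
\State Let the columns of $\est U\in\mathbb C^{m\times K}$ be $K$ leading left singular vectors of $\widetilde H_0$.
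\State Compute the zeros $\lambda_1,\dots,\lambda_K$ of $\det\bigl(\est U^H(\widetilde H_1-z\widetilde H_0)\est U\bigr)$.
\State Define $\est t_j\in[0,1)$ by $e(-\est t_j)=\lambda_j/\abs{\lambda_j}$, and let $\est V=\bigl(e(-a\est t_j)\bigr)_{0\le a<m,\ 1\le j\le K}$.
\State Let $v=\bigl(h(s_0-a)\bigr)_{0\le a<m}$ and $\est u'=\est V^\dagger v$.
\State Return $\est t_j$ and $\est u_j=\est u_j'\,e(-s_0\est t_j)$ for $j=1,\dots,K$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:mmp}
Let $\sigma=\smin(V)$ and $\delta=m\eta/\sigma^2$. If $\delta<\umin\Delta/2$, then Algorithm \ref{alg:mmp} is well defined, and its output can be labelled so that
\[
\abs{u_j}\,d_w(\est t_j,t_j)\le\delta,\qquad j=1,\dots,K.
\]
\end{theorem}

\begin{proof}
Let $W=\est U^HV\in\mathbb C^{K\times K}$ and $Q=I-\est U\est U^H$.

\smallskip\noindent{\bf Step 1: Bounding $W$ from below.}
Since $H_0$ has rank $K$, the Eckart--Young--Mirsky theorem gives $\norm{Q\widetilde H_0}\le\norm{N_0}$. Hence $\norm{QH_0}\le2m\eta$. On the other hand,
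\[
\norm{QH_0}=\norm{V\diag(u_j')^H(QV)^H}\ge\sigma\umin\norm{QV}.
\]
Therefore $\norm{QV}\le2\sigma\delta/\umin<\sigma\Delta\le\sigma/2$. By Pythagoras' theorem,
\begin{equation}\label{eq:W}
\norm{Wx}^2=\norm{Vx}^2-\norm{QVx}^2\ge\tfrac34\sigma^2\norm x^2\qquad(x\in\mathbb C^K).
\end{equation}
As $W$ is square, the same lower bound holds for $W^H$.

\smallskip\noindent{\bf Step 2: Counting zeros.}
For $0\le\tau\le1$, let
\[
P_\tau(z)=W\diag\bigl(u_j'(\alpha_j-z)\bigr)W^H+\tau\,\est U^H(N_1-zN_0)\est U.
\]
The zeros of $\det P_0$ are $\alpha_1,\dots,\alpha_K$, and they are simple. By \eqref{eq:factor}, $\det P_1$ is the polynomial in Algorithm \ref{alg:mmp}.

Around $\alpha_j$ draw the closed disc of radius $r_j=4\delta/\abs{u_j}$. Since $r_j<2\Delta\le1$, these discs are disjoint by \eqref{eq:chord}. If $z$ lies on the boundary of one of them, then $\abs z<2$ and $\abs{u_i'(\alpha_i-z)}\ge4\delta$ for every $i$. So \eqref{eq:W} gives
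\[
\smin(P_\tau(z))\ge\tfrac34\sigma^2\cdot4\delta-(1+\abs z)\,m\eta=(2-\abs z)\,m\eta>0.
\]
By the argument principle, the number of zeros of $\det P_\tau$ in each disc is continuous in $\tau$, so it is always one. Since $\det P_1$ has degree at most $K$, it has one zero $\lambda_j$ in the $j$th disc and no others.

Finally, $\abs{\lambda_j-\alpha_j}\le r_j<1$. Hence $\lambda_j\ne0$, and the angle between $\lambda_j$ and $\alpha_j$ is at most $\arcsin r_j\le\pi r_j/2$. This gives $d_w(\est t_j,t_j)\le r_j/4=\delta/\abs{u_j}$.
\end{proof}

We will use the theorem in the following form. Its proof, in Appendix \ref{app:cor}, adds a least squares estimate and the elementary bound $\sigma^2\ge m/12$ of Appendix \ref{app:aux}.

\begin{corollary}\label{cor:mmp}
Let $0<\varepsilon<\Delta/2$ and $m\ge2/(\Delta-2\varepsilon)$, and let \eqref{eq:samples} hold with $\eta=\varepsilon\umin/24$. Then Algorithm \ref{alg:mmp} is well defined, and its output can be labelled so that, for every $j$,
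\[
\abs{u_j}\,d_w(\est t_j,t_j)\le\tfrac12\varepsilon\umin,\qquad
\abs{\est u_j-u_j}\le(4\pi Km+\pi s_0)\,\varepsilon\umin.
\]
\end{corollary}

\section{Unmixing Gaussians in Fourier domain: Noiseless and noisy cases}\label{sec:main}
We return to the model \eqref{eq:model}. Given integers $m_l\ge1$ and $s_l\ge0$, Algorithm \ref{alg:krummp} samples on the set $I_l=\{s_l-m_l,\dots,s_l+m_l-1\}$ at stage $l$.

\begin{algorithm}[ht]
\caption{KrUMMP \cite{CT}}\label{alg:krummp}
\begin{algorithmic}[1]
\For{$l=1,\dots,L$}
\State Let $h_l(s)=\bigl(f(s)+w_l(s)-\sum_{p<l}\est f_p(s)\bigr)/\bar g_l(s)$ for $s\in I_l$.
\State Run Algorithm \ref{alg:mmp} on $h_l$ with $m=m_l$ and $s_0=s_l$, obtaining $(\est t_{l,j},\est u_{l,j})_{j=1}^K$.
\State Let $\est f_l(s)=\bar g_l(s)\sum_j\est u_{l,j}\,e(s\est t_{l,j})$.
\EndFor
\end{algorithmic}
\end{algorithm}

The following notation collects the constants of \cite{CT}, arranged so that one statement covers all cases. Fix $0<c<1<\widetilde c$ and $0<B\le1/24$.
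\begin{enumerate}[label=(\arabic*)]
\item Let $\nu=0$ in the noiseless case and $\nu=1$ in the noisy case. Let $a_l=1$ for $l\in\{1,L\}$ and $a_l=2$ otherwise, and put $b_l=a_l+\nu$. The number $b_l$ bounds the number of sources of error at stage $l$.
\item With $C=10+\frac1{2\sqrt2}$, let
\[
M_l=\frac2{(1-c)\Delta_l}+1,\qquad
\widetilde C_l=4\pi KM_l+\frac{2}{C\sqrt K\,(\urel+16\urel^2)}.
\]
\item Let $R_L\equiv0$. For $l<L$ and $0<x<1$, let
\[
D_l=\frac{K\urel(L-l)\mu_L}{B\mu_l},\quad
T_l(x)=\sqrt{\frac{\log(D_l/x)}{2\pi^2(\mu_{l+1}^2-\mu_l^2)}},\quad
R_l(x)=2\pi\widetilde c\,\bigl(M_l+T_l(x)\bigr).
\]
\item For every $l$, let $E_l(x)=\widetilde C_l+R_l(x/a_l)$ and $F_l(x)=2\pi M_l+R_l(x/b_l)$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume the following.
\begin{enumerate}[label=\textnormal{(H\arabic*)}]
\item For every $l$, we have $0<\varepsilon_l<c\Delta_l/2$ and $2/(\Delta_l-2\varepsilon_l)\le m_l<M_l$. Moreover $s_L=0$, and for $l<L$,
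\[
S_l\le s_l\le\widetilde c\,S_l,\qquad\text{where }S_l=m_l+T_l(\varepsilon_l/b_l).
\]
\item The sequences $\varepsilon_l$ and $E_l(\varepsilon_l)\varepsilon_l$ are nondecreasing on $1\le l\le L-1$. For $2\le l\le L$,
\[
\bigl(F_l(\varepsilon_{l-1})+E_{l-1}(\varepsilon_{l-1})\bigr)\varepsilon_{l-1}
\le\frac{B\varepsilon_l\,\mu_l}{b_lK(l-1)\mu_{l-1}}\exp\Bigl(-\tfrac12(\mu_l^2-\mu_1^2)F_l(\varepsilon_l)^2\Bigr).
\]
\item For every $l$ and every $s\in I_l$, we have $\abs{w_l(s)}/\bar g_l(s)\le\nu B\varepsilon_l\umin/b_l$.
\end{enumerate}
Then Algorithm \ref{alg:krummp} is well defined, and its output can be labelled within each group so that, for all $l$ and $j$,
\begin{equation}\label{eq:goal}
\abs{u_{l,j}}\,d_w(\est t_{l,j},t_{l,j})\le\varepsilon_l\umin,\qquad
\abs{\est u_{l,j}-u_{l,j}}<E_l(\varepsilon_l)\,\varepsilon_l\umin.
\end{equation}
\end{theorem}

\paragraph{Interpreting Theorem \ref{thm:main}.}
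To obtain \cite[Theorem 5]{CT} take $\nu=0$, and to obtain \cite[Theorem 6]{CT} take $\nu=1$. In both cases take
\begin{equation}\label{eq:theirB}
B=\frac1{5C\sqrt K\,(1+48\urel)}<\frac1{24}.
\end{equation}
\begin{itemize}
\item[(a)] The quantities $E_l$ and $S_l$ are then those of \cite{CT}. For $1<l<L$, our $F_l$ is their $F_l$ if $\nu=0$ and their $F_l'$ if $\nu=1$. Their sampling conditions are (H1), and their noise conditions are (H3).
\item[(b)] Their condition 1(a) is the case $l=L$ of (H2), since $F_L=2\pi M_L$. Their condition 1(b) is the rest of (H2). Both have an extra factor $\urel\ge1$ on the left, which we do not need.
\item[(c)] Their conclusions are $d_w(\est t_{l,j},t_{l,j})\le\varepsilon_l$ and $\abs{\est u_{l,j}-u_{l,j}}<E_l(\varepsilon_l)\varepsilon_l\umax$. Both follow from \eqref{eq:goal}.
\end{itemize}
Choosing $B=1/24$ instead of \eqref{eq:theirB} enlarges the tolerance in (H3) by a factor of order $\sqrt K\urel$.

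\paragraph{Conditions on $\varepsilon_l$.}
Note that (H1) gives, for every $l$,
\begin{equation}\label{eq:window}
2\pi s_l\le R_l(\varepsilon_l/b_l),\qquad\text{and hence}\qquad 2\pi\abs s\le F_l(\varepsilon_l)\quad(s\in I_l).
\end{equation}
To deduce Theorem \ref{thm:simple}, put $\gamma_L=0$ and $\gamma_l=2\widetilde c^{\,2}\mu_l^2/(\mu_{l+1}^2-\mu_l^2)$ for $l<L$. The inequality $\frac12(x+y)^2\le x^2+y^2$ shows that $\exp(-\frac12\mu_l^2F_l(\varepsilon_l)^2)$ is at least a constant times $\varepsilon_l^{\gamma_l}$. By \eqref{eq:window}, the same is true of $\bar g_l$ on $I_l$. Also, for $x\le1/4$, both $E_l(x)$ and $F_l(x)$ lie between $1$ and $O(\log^{1/2}(1/x))$. Hence, for any $\theta\in(0,1)$ and a small enough $\beta>0$, conditions (H2) and (H3) follow from
\[
\varepsilon_{l-1}\le\beta\varepsilon_l^{(1+\gamma_l)/(1-\theta)}\quad(l\ge2),\qquad
\abs{w_l}\le\nu\beta\varepsilon_l^{1+\gamma_l}\quad(l\ge1).
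\]
Theorem \ref{thm:simple} is the case $\nu=1$, $\theta=c=1/2$, $\widetilde c=2$, with $m_l=\lceil2/(\Delta_l-2\varepsilon_l)\rceil$ and, for $l<L$, $s_l=\lceil S_l\rceil$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $l$, and assume by induction that \eqref{eq:goal} holds for all groups $p<l$. For $s\in I_l$,
\begin{equation}\label{eq:split}
h_l(s)-\sum_ju_{l,j}\,e(st_{l,j})
=\sum_{p<l}\frac{f_p(s)-\est f_p(s)}{\bar g_l(s)}+\sum_{p>l}\frac{f_p(s)}{\bar g_l(s)}+\frac{w_l(s)}{\bar g_l(s)}.
\end{equation}
The first term on the right is absent if $l=1$, the second if $l=L$, and the third if $\nu=0$. So at most $b_l$ terms are present. We show that each has modulus at most $B\varepsilon_l\umin/b_l$. For the third term this is (H3).
\begin{itemize}
\item {\bf Earlier groups.} Let $p<l$. We have $F_l(\varepsilon_l)\le F_l(\varepsilon_{l-1})$: for $l=L$ the function $F_l$ is constant, and for $l<L$ it is decreasing and $\varepsilon_{l-1}\le\varepsilon_l$. Using \eqref{eq:chord}, then \eqref{eq:goal}, \eqref{eq:window} and the monotonicity in (H2), we get
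\begin{align*}
\frac{\abs{f_p(s)-\est f_p(s)}}{\bar g_p(s)}
&\le\sum_j\Bigl(2\pi\abs s\,\abs{u_{p,j}}\,d_w(\est t_{p,j},t_{p,j})+\abs{\est u_{p,j}-u_{p,j}}\Bigr)\\
&\le K\bigl(F_l(\varepsilon_{l-1})+E_{l-1}(\varepsilon_{l-1})\bigr)\varepsilon_{l-1}\umin.
\end{align*}
By \eqref{eq:window} again,
\[
\frac{\bar g_p(s)}{\bar g_l(s)}\le\frac{\mu_{l-1}}{\mu_l}\exp\Bigl(\tfrac12(\mu_l^2-\mu_1^2)F_l(\varepsilon_l)^2\Bigr).
\]
Multiply these two bounds and sum over the $l-1$ values of $p$. By (H2), the result is at most $B\varepsilon_l\umin/b_l$.

\item {\bf Later groups.} Let $l<L$. Since $s\ge s_l-m_l\ge T_l(\varepsilon_l/b_l)$, we have
\[
\sum_{p>l}\frac{\abs{f_p(s)}}{\bar g_l(s)}
\le(L-l)K\umax\frac{\mu_L}{\mu_l}\exp\bigl(-2\pi^2(\mu_{l+1}^2-\mu_l^2)s^2\bigr)
\le B\umin D_l\cdot\frac{\varepsilon_l}{b_lD_l}=\frac{B\varepsilon_l\umin}{b_l}.
\]
\end{itemize}
Thus \eqref{eq:split} has modulus at most $B\varepsilon_l\umin\le\varepsilon_l\umin/24$, and Corollary \ref{cor:mmp} applies. It gives the first bound in \eqref{eq:goal}. It also gives the second, because
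\[
4\pi Km_l+\pi s_l<\widetilde C_l+\tfrac12R_l(\varepsilon_l/b_l)\le\widetilde C_l+R_l(\varepsilon_l/a_l)=E_l(\varepsilon_l).
\]
The first inequality here uses $m_l<M_l$ and \eqref{eq:window}. The second is trivial for $l=L$. For $l<L$ it follows from $b_lD_l/\varepsilon_l\le(a_lD_l/\varepsilon_l)^2$, which holds since $b_l\le3\le D_l$.
\end{proof}

\section{Discussion and Concluding remarks}

\subsection{Related work}\label{sec:related}
The algorithm, the form of (H1)--(H3) and the decomposition \eqref{eq:split} are due to Chr\'etien and Tyagi \cite{CT}. The two estimates that follow \eqref{eq:split} are also essentially theirs. In Section \ref{sec:main} we have merged their separate treatments of the first, intermediate and last groups, with and without noise. The least squares estimate in Appendix \ref{app:cor} follows \cite{Moitra,CT}. The main simplification is in the analysis of the MMP method, as the table shows.

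\begin{center}\small
\begin{tabular}{p{0.2\textwidth}p{0.42\textwidth}p{0.26\textwidth}}
\hline
Step & In \cite{CT}, following \cite{Moitra} & Here\\
\hline
Subspace & Wedin's theorem \cite{Wedin} and alignment of bases & Pythagoras, \eqref{eq:W}\\
Eigenvalues & Regularity of the perturbed pair, and a Gershgorin theorem for pairs \cite{SS} & One count of zeros\\
Locations & Chordal metric, stereographic projection & $\arcsin r\le\pi r/2$\\
Vandermonde matrix & Upper and lower bounds from the Beurling--Selberg functions & A lower bound from the Fej\'er kernel\\
\hline
\end{tabular}
\end{center}

\noindent
For a location error of $\varepsilon<\Delta/2$, Theorem \ref{thm:mmp} asks that $\eta\le\varepsilon\umin\sigma^2/m$. The threshold in \cite[Theorem 3]{CT} is smaller by the factor $2C\sqrt K(1+16\kappa^2\urel)$, where $\kappa$ is the condition number of $V$.

Aubel and B\"olcskei \cite{AB} analyse the classical MP method and ESPRIT by combining Wedin's theorem with theorems of Bauer--Fike type. Li, Liao and Fannjiang \cite{LLF} give sharper bounds for ESPRIT. Two recent papers are closer to our proof of Theorem \ref{thm:mmp}. Huang and Liu \cite{HL} give a concise analysis of ESPRIT that also avoids aligning singular vectors. They write the computed basis as a perturbed Vandermonde matrix times an invertible matrix, and their Lemma 2.3 contains a Pythagorean estimate like \eqref{eq:W}. They finish with a spectral matching theorem, which costs a factor $2K-1$. Segman, Sadka and Talmon \cite[Proposition 1]{SST} use the compressed Vandermonde factor, weighted by amplitudes and disc radii, to certify that a computed MP eigenvalue is near some true node. They leave one-to-one matching aside. Both papers concern algorithms other than Algorithm \ref{alg:mmp}, which uses the same singular vectors on both sides of the pencil.

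The remaining tools are classical. Step 2 of Theorem \ref{thm:mmp} is the exclusion argument of Bauer and Fike \cite{BF}, combined with the continuity argument behind the theorems of Rouch\'e and Gershgorin. Lemma \ref{lem:fejer} is the diagonal dominance argument of Kunis and Potts \cite[Theorem 4.1]{KP}, applied to the Fej\'er kernel. It is weaker than Moitra's bound, which reaches $m>1/\Delta+1$. It suffices because the unmixing theorems assume $m_l>2/\Delta_l$.

\subsection{Future directions}
The Gaussian shape enters the proof of Theorem \ref{thm:main} only through bounds on the ratios $\bar g_p/\bar g_l$ over $I_l$. One could work out the corresponding conditions for other kernels for which $\bar g_{l+1}/\bar g_l$ tends to zero, such as the Cauchy kernel. Our proof also keeps the requirement that $\varepsilon_{l-1}$ be much smaller than $\varepsilon_l$. We do not know how much of this loss is necessary for sequential deflation.

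\appendix

\section{Proof of Corollary \ref{cor:mmp}}\label{app:cor}
Separation gives $K\le1/\Delta\le m$. By Lemma \ref{lem:fejer} below, $\delta\le12\eta=\varepsilon\umin/2<\umin\Delta/2$. So Theorem \ref{thm:mmp} applies and gives the bound on the locations.

In particular, the $\est t_j$ are $(\Delta-2\varepsilon)$-separated. A second use of Lemma \ref{lem:fejer} gives $\est V^\dagger\est V=I$ and $\norm{\est V^\dagger}\le\sqrt{12/m}$. By \eqref{eq:samples} and \eqref{eq:chord}, each of the $m$ entries of $v-\est Vu'=(v-Vu')+(V-\est V)u'$ has modulus at most
\[
\eta+2\pi(m-1)\sum_j\abs{u_j}\,d_w(\est t_j,t_j)\le\pi Km\,\varepsilon\umin.
\]
Therefore $\norm{\est u'-u'}=\norm{\est V^\dagger(v-\est Vu')}\le\sqrt{12}\,\pi Km\,\varepsilon\umin$. Using \eqref{eq:chord} once more,
\[
\abs{\est u_j-u_j}\le\abs{\est u_j'-u_j'}+2\pi s_0\abs{u_j}\,d_w(\est t_j,t_j)\le(4\pi Km+\pi s_0)\,\varepsilon\umin,
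\]
as claimed.\qed

\section{Auxiliary result}\label{app:aux}
\begin{lemma}\label{lem:fejer}
If $t_1,\dots,t_K$ are $\Delta$-separated and $m\ge2/\Delta$, then $\smin(V)^2\ge m/12$.
\end{lemma}

\begin{proof}
Let $n=\lceil m/2\rceil$, so that $2n-1\le m$ and $n\Delta\ge1$. The Fej\'er kernel
\[
\Phi(t)=\sum_{\abs k<n}\Bigl(1-\frac{\abs k}n\Bigr)e(kt)=\frac{\sin^2\pi nt}{n\sin^2\pi t}
\]
is even, with $\Phi(0)=n$ and $0\le\Phi(t)\le1/(4nt^2)$ for $0<\abs t\le1/2$. On either side of $t_j$, the $r$th nearest location is at distance at least $r\Delta$. Hence
\[
\sum_{i\ne j}\Phi(t_j-t_i)\le2\sum_{r\ge1}\frac1{4nr^2\Delta^2}=\frac{\pi^2}{12n\Delta^2}\le\frac{5n}6.
\]
Given $x\in\mathbb C^K$, put $y_j=\alpha_j^{n-1}x_j$. For $\abs k<n$, entry $n-1+k$ of $Vx$ is $\sum_jy_j\alpha_j^k$. Using $\abs{y_iy_j}\le\frac12(\abs{y_i}^2+\abs{y_j}^2)$, we obtain
\[
\norm{Vx}^2\ge\sum_{\abs k<n}\Bigl(1-\frac{\abs k}n\Bigr)\Bigl|\sum_jy_j\alpha_j^k\Bigr|^2
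=\sum_{i,j}y_i\overline{y_j}\,\Phi(t_j-t_i)
\ge\frac n6\norm x^2\ge\frac m{12}\norm x^2.\qedhere
\]
\end{proof}

\end{document}
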